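\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
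\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite quotients of non-orientable $3$-manifold groups]
{Finite quotients of non-orientable $3$-manifold groups and the twisted
semicharacteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed non-orientable $3$-manifold. We determine which
combinations of finite groups can occur, and fail to occur, as quotients of
$\pi_1(M)$, by describing the closure of these fundamental groups in the
space of profinite groups. The orientable case is due to Sawin and Wood. The
obstructions come from duality and from a parity law which depends on the
orientation character; the manifolds are constructed by surgery. In terms of
twisted Frobenius--Schur indicators, we also find all representations of a
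finite group on the first rational homology of a closed orientable
$3$-manifold on which it acts freely without preserving the orientation.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $M$ be a closed connected $3$-manifold with fundamental group $\Gamma$
and orientation character $w\colon\Gamma\to\{\pm1\}$. Every finite group is a
quotient of some such $\Gamma$, but the presence of one quotient may force
that of another. So one asks, for finite groups $H,H_1,\ldots,H_n$, whether
$M$ can be chosen such that $H$ is a quotient of $\Gamma$ while no $H_i$ is.
These questions are best treated all at once. A profinite group $G$ is
\emph{small} if it has only finitely many open subgroups of each index. We
call a small group $G$ a \emph{limit} of a class of finitely generated groups
if, for every $m$, some member of the class has the same quotients of order at
most $m$ as $G$. A finite pattern of quotients and non-quotients occurs in the
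class if and only if it occurs in one of its limits. The problem is thus to
describe the limits.

For orientable manifolds this was achieved by Sawin and Wood
\cite[Thm.~1.4]{SW}. Their conditions on $G$ refer to its irreducible
representations $V$ over finite fields. They consist of the equality
\[ \dim H^1(G,V)=\dim H^1(G,V^\vee),\]
a non-degeneracy condition on cup products, and a rule for the parity of
$\dim H^1(G,V)$ when $V$ is symplectic. Here we solve the problem for
non-orientable manifolds, where, as far as we know, it was open. The answer is
Theorem~\ref{thm:main}. Duality now relates $V$ to $V^\vee\otimes w$, and
parity is constrained precisely for those $V$ which carry an alternating form
with multiplier $w$. In odd characteristic this is a different set of modules:
the parity rule of \cite{SW} fails for non-orientable manifolds, while certain
orthogonal modules acquire one (Example~\ref{ex:odd}). In characteristic~$2$
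the modules do not see $w$, but the parity does (Example~\ref{ex:S3}).

The parity laws are obtained in Section~\ref{sec:semi} from the bordism
invariance of a semicharacteristic, a method which in the oriented case goes
back to Lee \cite{Lee}, Davis and Milgram \cite{DM} and \cite{SW}. Most of the
work lies in showing that there are no further obstructions. Sawin and Wood
deduce existence from the limiting distribution of random Heegaard splittings.
We do not study random manifolds. Instead, we start from any manifold whose
group maps onto a given finite group $Q$, and we remove the unwanted lifts to
extensions of~$Q$. Extensions with abelian kernel are removed by Dehn surgery
(Section~\ref{sec:ab}). This is a modular and non-orientable version of the
equivariant surgeries of Cooper and Long \cite{CL} and of Bartel and Page
\cite{BP}. Extensions with non-abelian kernel are removed by regluing a
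handlebody (Section~\ref{sec:nonab}). That step rests on a theorem of Dunfield
and Thurston \cite{DT}, and thereby on the classification of finite simple
groups. The idea of using their theorem to move surjections onto a simple
group, while fixing the homomorphisms with smaller image, appears in the work
of Kuperberg and Samperton \cite{KS}.

Our last result concerns free actions. By \cite[Thm.~1.1]{BP}, every rational
representation of a finite group occurs as $H_1(N,\QQ)$ for a free orientation
preserving action on a closed $3$-manifold $N$. This is no longer true if the
orientation is reversed. Theorem~\ref{thm:free} shows that there is then
exactly one restriction beyond the Lefschetz formula, and that it is given by
a twisted Frobenius--Schur indicator.

\section{The twisted semicharacteristic} \label{sec:semi}

Let $P$ be a discrete group and $w\colon P\to\{\pm1\}$ a homomorphism. For a
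$P$-module $A$, we denote by $A^w$ its twist by $w$. A \emph{manifold over
$(P,w)$} is a compact smooth manifold $X$, together with a map
$f\colon X\to BP$ and an identification of $f^*\ZZ^w$ with the orientation
system of $X$. It has a fundamental class $[X]$ with coefficients in $\ZZ^w$,
and we regard $P$-modules as local systems on $X$. The corresponding bordism
groups $\Omega_n(P,w)$ (see \cite{At}) are the abutment of a spectral sequence
with terms $H_i(P,(\Omega_j^{\mathrm{SO}})^w)$. Since
$\Omega_j^{\mathrm{SO}}=0$ for $1\le j\le3$, we have an isomorphism
\begin{equation} \label{eq:bord}
 \Omega_3(P,w)\longrightarrow H_3(P,\ZZ^w),\qquad (M,f)\mapsto f_*[M].
\end{equation}

Let $\kappa$ be a field and $V$ a finite-dimensional $\kappa P$-module. We set
$V':=(V^\vee)^w$ and write $h^i$ for $\dim_\kappa H^i$. Let $M$ be a closed
$3$-manifold over $(P,w)$. Then $H^i(M,V)$ is dual to $H^{3-i}(M,V')$, and
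$\chi(M)=0$. Hence
\begin{equation} \label{eq:euler}
 h^1(M,V)-h^0(M,V)=h^1(M,V')-h^0(M,V').
\end{equation}
Recall also that, for $M$ connected, the map $H^i(\pi_1(M),V)\to H^i(M,V)$ is
bijective for $i\le1$ and injective for $i=2$.

We say that $V$ is \emph{$w$-symplectic} if it carries a non-degenerate
alternating $\kappa$-bilinear form $\omega$ such that
\[ \omega(gu_1,gu_2)=w(g)\,\omega(u_1,u_2)\qquad
   \text{for all $g\in P$ and $u_1,u_2\in V$}.\]
In this case $V\cong V'$, and we define the \emph{twisted semicharacteristic}
\[ \sigma(M,V):=h^0(M,V)+h^1(M,V)\in\ZZ/2.\]

\begin{lem} \label{lem:inv}
 Let $V$ be $w$-symplectic. Assume that the cup product form on
 $H^2(W,\partial W;V)$ is alternating for every $4$-manifold $W$ over $(P,w)$.
 Then there is a homomorphism $c\colon H_3(P,\ZZ^w)\to\ZZ/2$ such that
 $\sigma(M,V)=c(f_*[M])$ for all closed $3$-manifolds $M$ over $(P,w)$.
\end{lem}

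\begin{proof}
By (\ref{eq:bord}) it suffices to show that $\sigma(\partial W,V)=0$. Let $I$
be the image of $H^2(W,\partial W;V)$ in $H^2(W,V)$. Its dimension is the rank
of the cup product form, and so it is even. Truncate the cohomology sequence
of $(W,\partial W)$ at $I$, add the dimensions, and use
$h^i(W,\partial W;V)=h^{4-i}(W,V)$. This gives
\[ \sigma(\partial W,V)\equiv\chi(W)\dim V+\dim I\equiv0\pmod 2.\qedhere\]
\end{proof}

\begin{prop} \label{prop:odd}
 Let $\kappa$ be a finite field of odd characteristic and let $V$ be
 $w$-symplectic. Then $\sigma(M,V)=0$ for every closed $3$-manifold $M$ over
 $(P,w)$.
\end{prop}

\begin{proof}
We extend scalars to an algebraic closure $\bar\kappa$. We may then take for
$P$ the group of all symplectic similitudes of $V$ with multiplier $\pm1$, and
for $w$ the multiplier. The form in Lemma~\ref{lem:inv} is skew-symmetric,
hence alternating. So it is enough to show that every
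$\tau\in H_3(P,\ZZ^w)$ is divisible by~$2$.

The kernel of $w$ is $\Sp_{2n}(\bar\kappa)$. By a theorem of Friedlander and
Mislin \cite[Thm.~1.4]{FM}, this discrete group has the same homology with
coefficients in $\FF_2$ as the classifying space of the Lie group
$\Sp_{2n}(\CC)$. That space is $3$-connected. By the Hochschild--Serre
spectral sequence, $w$ therefore induces an isomorphism
$H_3(P,\FF_2)\to H_3(\{\pm1\},\FF_2)$. But $H_3(\{\pm1\},\ZZ^w)=0$. So the
reduction of $\tau$ modulo~$2$ vanishes, and $\tau$ is divisible by~$2$.
\end{proof}

For the rest of this section, let $(V,\omega)$ be a symplectic space over a
finite field $\kappa$ of characteristic~$2$. Put
$P_V:=\Sp(V)\times\{\pm1\}$. This group acts on $V$ through the first factor,
and we let $w$ be the second projection. We use $\omega$ to identify
$H^2(P_V,V)$ with the dual of $H_2(P_V,V)$.

\begin{lem} \label{lem:wu}
 There is a unique class $v\in H^2(P_V,V)$ such that
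 \[ y\cdot y=\langle v,f_*y\rangle^2\]
 for every $4$-manifold $W$ over $(P_V,w)$ and every $y\in H_2(W,V)$.
\end{lem}

\begin{proof}
The intersection form on $H_2(W,V)$ is symmetric, so
$y\mapsto\sqrt{y\cdot y}$ is $\kappa$-linear. By finitely many surgeries in
the interior, first on $0$-spheres and then on circles, we can make $W$
connected and $\pi_1(W)\to P_V$ bijective. (The circles lie in the kernel of
this map, so they have trivial normal bundle.) By general position the
surgeries can be kept away from a given $2$-cycle. They then affect neither
its self-intersection nor its image in $H_2(P_V,V)$. For such a $W$, the
spectral sequence of the universal cover gives an exact sequence
\[ \pi_2(W)\otimes_{P_V}V\longrightarrow H_2(W,V)\longrightarrow H_2(P_V,V)
   \longrightarrow0.\]
In particular, every element of $H_2(P_V,V)$ has the form $f_*y$. Taking
disjoint unions, we see that $f_*y\mapsto\sqrt{y\cdot y}$ is a well-defined
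linear form, provided that $f_*y=0$ implies $y\cdot y=0$.

To check this, we may assume that $y=s\otimes u$, where $s$ is an immersed
sphere and $u\in V$. By \cite[Thm.~5.2]{Wa}, the equivariant intersection
number of $s$ with itself is an integer $n$ plus a sum of terms
$\pm(g+w(g)g^{-1})$, one for each double point. Thus
\[ y\cdot y=n\,\omega(u,u)+\sum\bigl(\omega(u,gu)+\omega(u,g^{-1}u)\bigr)=0,\]
since $\omega(u,g^{-1}u)=\omega(gu,u)=\omega(u,gu)$.
\end{proof}

Let $1\to V\to E_V\to P_V\to1$ be the extension with class $v$. We write $w$
also for the character of $E_V$ obtained by inflation.

\begin{prop} \label{prop:even}
 Let $M$ be a closed connected $3$-manifold over $(P_V,w)$. Then
 $\pi_1(M)\to P_V$ lifts to $E_V$. Moreover, there is a homomorphism
 $c_V\colon H_3(E_V,\ZZ^w)\to\ZZ/2$, independent of $M$, such that
 $\sigma(M,V)=c_V(\tilde f_*[M])$ for every lift $\tilde f$.
\end{prop}

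\begin{proof}
Every $y\in H_2(M,V)$ has self-intersection zero in $M\times[0,1]$. So
$f^*v=0$ in $H^2(M,V)$ by Lemma~\ref{lem:wu}, and hence in $H^2(\pi_1(M),V)$.
This gives the lift. The class $v$ vanishes on $E_V$. Hence, by
Lemma~\ref{lem:wu} and duality, $E_V$ satisfies the hypothesis of
Lemma~\ref{lem:inv}.
\end{proof}

\begin{rem} \label{rem:theta}
The dependence of $v$ on $w$ is controlled by the Frobenius--Schur type in
characteristic~$2$. Let $q$ be a quadratic form with polarisation $\omega$.
The formula $q(u)+q(g^{-1}u)=\omega(\theta_g,u)^2$ defines a class
$\theta\in H^1(\Sp(V),V)$. It vanishes on a subgroup exactly when that
subgroup fixes a quadratic form with polarisation $\omega$. We claim that
\[ v=v_1+w\cup\theta,\]
where $v_1$ is the restriction of $v$ to $\Sp(V)$ and $w$ is read as a class
modulo~$2$. By the K\"unneth formula, $v=v_1+w\cup\theta'$ for some $\theta'$.
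For a $1$-cocycle $x$ with values in $V$ we have
\[ q(x_{gh})+q(x_g)+q(x_h)=\omega(x_g,gx_h)+\omega(\theta_g,gx_h)^2.\]
Let $F$ be a closed oriented surface whose group maps onto $\Sp(V)$. By
duality, the last formula says that $z\cdot z=\langle\theta,z\rangle^2$ for
$z\in H_1(F,V)$. Applying Lemma~\ref{lem:wu} to $z\times[\RP^1]$ in
$F\times\RP^2$, we obtain $\theta'=\theta$.
\end{rem}

\begin{exmp} \label{ex:S3}
Let $V=\FF_2^2$, so that $\Sp(V)=\fS_3$ and $v=0$. Suppose that $\pi_1(M)$
maps onto $\fS_3$, and let $x\in H^1(M,\FF_2)$ be the class of the sign. Then
\[ h^1(M,V)\equiv(x^3+xw^2)[M]\pmod2.\]
Indeed, by Lemma~\ref{lem:inv}, neither $\sigma(M,V)$ nor the right-hand side
changes if we pass to the associated cover of degree~$3$. There $V$ is the
permutation module of the double cover defined by $x$. By the Gysin sequence,
$\sigma$ is then the rank modulo~$2$ of the symmetric form $B(a,b)=(xab)[M]$
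on $H^1(M,\FF_2)$. Wu's formula $x^2a+xa^2=wxa$ gives $B(a,a)=B(x+w,a)$. So
this rank is congruent to $B(x+w,x+w)$, as claimed. In particular, if
$(x^3+xw^2)[M]=1$ then $\pi_1(M)$ maps onto $V\rtimes\fS_3=\fS_4$.
\end{exmp}

\section{Abelian kernels} \label{sec:ab}

Throughout Sections~\ref{sec:ab} and~\ref{sec:nonab} we fix a finite group
$Q$, a character $w\colon Q\to\{\pm1\}$ and a class $\tau\in H_3(Q,\ZZ^w)$. A
\emph{model} for $(Q,w,\tau)$ is a closed connected $3$-manifold $M$ over
$(Q,w)$ such that $f_*[M]=\tau$ and the induced map $f\colon\pi_1(M)\to Q$ is
surjective. Models exist: represent $\tau$ by (\ref{eq:bord}), and take the
connected sum of the components and of suitable $S^2$-bundles over $S^1$.

By a \emph{simple module} we mean a simple $\ZZ Q$-module $V$, regarded as a
vector space over the finite field $\kappa=\End_Q(V)$. Dimensions, duals and
the notion of a $w$-symplectic module refer to this field. For a model $M$ we
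put
\[ e(M,V):=h^1(M,V)-h^1(Q,V)\ge0.\]
This is positive if and only if $f$ lifts to a surjection onto $V\rtimes Q$.
By (\ref{eq:euler}), the difference $e(M,V)-e(M,V')$ does not depend on $M$.

\subsection{}
We first describe the effect of a single surgery. Let $M$ be a model and
$\tilde M$ the associated $Q$-cover. It is oriented, and $g\in Q$ multiplies
the orientation by $w(g)$. Let $K\subset M$ be an oriented knot whose class
lies in $\ker f$, with a chosen lift to $\tilde M$. It has a solid torus
neighbourhood. Let $E$ be its exterior, $\mu$ a meridian and $\lambda$ a
longitude. The manifold $M'$ obtained by filling $E$ along $\lambda$ is again
a model, because $\pi_1(E)$ maps onto $Q$ and the trace of the surgery is a
bordism over $(Q,w)$.

For a simple module $V$ let
\[ Z_V:=\{u\in V\mid [K\otimes u]=0\text{ in }H_1(M,V)\}.\]
We have the linking pairing
\[ \ell_V\colon Z_V\times Z_{V'}\to\kappa,\qquad
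   \ell_V(u,u'):=C\cdot(K\otimes u'),\]
where $C$ is any $2$-chain with $\partial C=\lambda\otimes u$. The next lemma
is a variant of \cite[Lemma~5.6]{KM}.

\begin{lem} \label{lem:drop}
 If $\ell_V$ is a perfect pairing, then
 \[ \dim H_1(M',V)=\dim H_1(M,V)-\codim Z_{V'}.\]
\end{lem}

\begin{proof}
The spaces $H_1(M,V)$ and $H_1(M',V)$ are the cokernels of the two maps
$V\to H_1(E,V)$ given by $u\mapsto[\mu\otimes u]$ and
$u\mapsto[\lambda\otimes u]$. If $\lambda\otimes u$ bounds in $E$, then
$u\in Z_V$ and $\ell_V(u,Z_{V'})=0$, so $u=0$. Thus the second map is
injective. The kernel of the first map is the image of
\[ H_2(M,V)\longrightarrow H_2(M,E;V)\cong V,\]
which sends $z$ to the linear form $u'\mapsto z\cdot(K\otimes u')$ on $V'$.
The intersection pairing between $H_2(M,V)$ and $H_1(M,V')$ is perfect. Hence
this image is the annihilator of $Z_{V'}$.
\end{proof}

Let $r\mapsto\bar r$ be the anti-involution of $\ZZ Q$ with
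$\bar g=w(g)g^{-1}$. For the natural pairing between $V$ and $V'$ we have
$\langle\bar ru,u'\rangle=\langle u,ru'\rangle$.

\begin{lem} \label{lem:link}
 We have $\ell_V(u,u')=\ell_{V'}(u',u)$. Given $n\in\ZZ$ and $r\in\ZZ Q$, we
 can change $K$ by a homotopy and choose a new longitude in such a way that,
 for all $V$ simultaneously, $\ell_V(u,u')$ is replaced by
 \[ \ell_V(u,u')+\langle(n+r+\bar r)u,u'\rangle.\]
\end{lem}

\begin{proof}
If $C$ and $C'$ are transverse $2$-chains with coefficients in $V$ and $V'$,
then the boundary of their intersection shows that
$C\cdot\partial C'=C'\cdot\partial C$. Furthermore, $K$ and $\lambda$ are
interchanged by an isotopy of a solid torus containing both. This gives the
symmetry.

Replacing $\lambda$ by $\lambda\pm\mu$ changes $\ell_V$ by
$\pm\langle u,u'\rangle$. Next, given $g\in Q$, push a finger out of $K$ along
a path such that the resulting loop maps to $g$, and pass it through $K$. Both
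signs of this crossing change are possible. In $\tilde M$, the chosen lift
$\tilde K$ crosses $g\tilde K$ once. Applying $g^{-1}$, we see that it also
crosses $g^{-1}\tilde K$ once, with the sign multiplied by $w(g)$. Let
$\lambda$ follow $K$ during the homotopy. The change of $\ell_V(u,u')$ is the
intersection number in $M\times[0,1]$ of the traces of $\lambda\otimes u$ and
$K\otimes u'$. These traces meet in two points, corresponding to the two
crossings, and the intersection number is
$\pm\langle(g+\bar g)u,u'\rangle$. The assertion follows by repeating these
moves.
\end{proof}

\subsection{}
We can now make the numbers $e(M,V)$ as small as duality and parity allow.

\begin{prop} \label{prop:ab}
 Let $\cV$ be a finite set of simple modules. There is a model $M$ such that
 the following hold for all $V\in\cV$.
 \begin{itemize}
 \item[(a)] If $V$ is not $w$-symplectic, then $e(M,V)=0$ or $e(M,V')=0$.
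 \item[(b)] If $V$ is $w$-symplectic, then $e(M,V)\le1$.
 \end{itemize}
\end{prop}

\begin{proof}
We regard $\cV$ as a set of isomorphism classes, and we enlarge it so that it
is stable under $V\mapsto V^\vee$ and $V\mapsto V'$. For a model $M$, let
$D(V)$ be the kernel of $H_1(M,V)\to H_1(Q,V)$. Its dimension is
$d(V):=e(M,V^\vee)$. Now $V^\vee$ is $w$-symplectic if and only if $V$ is. So
we may prove the statement with $d$ in place of $e$.

Choose $M$ with $\sum_{V\in\cV}d(V)$ minimal, and assume that the statement
fails for $V_0$. Put $t=2$ if $V_0$ is $w$-symplectic and $t=1$ otherwise.
Then $d(V_0)$, $d(V_0')$ and $\dim V_0$ are all at least $t$. Consider the
homomorphism
\[ \ker f\longrightarrow\prod_{V\in\cV}\Hom_\kappa(V,D(V)),\qquad
   \gamma\mapsto\bigl(u\mapsto[\gamma\otimes u]\bigr).\]
Its image is a $Q$-submodule, so it has the form $\prod\Hom_\kappa(V,D_1(V))$
for subspaces $D_1(V)\subseteq D(V)$. By the five-term exact sequence, the
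classes $[\gamma\otimes u]$ span $D(V)$. Hence the map is surjective. We can
therefore choose $K$ such that $Z_V$ has codimension $t$ for
$V\in\{V_0,V_0'\}$, and $Z_V=V$ for all other $V\in\cV$. In particular,
$\dim Z_V=\dim Z_{V'}$ for all $V\in\cV$.

We shall use Lemma~\ref{lem:link} to make all $\ell_V$ perfect. Then
Lemma~\ref{lem:drop} shows that $M'$ has a smaller value of $\sum d(V)$, a
contradiction. If the trivial module $\FF_2$ lies in $\cV$, we first choose
$n$ such that its pairing becomes perfect; note that $r+\bar r$ acts as zero
on it. Otherwise let $n=0$. The map $\ZZ Q\to\prod_{V\in\cV}\End_\kappa(V)$ is
surjective, so we may prescribe $r$ on each module separately.

Suppose that $V\not\cong V'$. Let $r$ act as zero on $V'$. Then $\bar r$ acts
as zero on $V$, and by the choice of $r$ on $V$ we can make $\ell_V$
arbitrary. We make it perfect. Then $\ell_{V'}$ is perfect by symmetry.

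Now suppose that $V\cong V'$ as $\ZZ Q$-modules and that $V\not\cong\FF_2$.
Then $r\mapsto\bar r$ induces an involution on $\End_\kappa(V)$. This is the
adjoint involution of a non-degenerate form $h$ on $V$ which is hermitian (for
an automorphism of $\kappa$ of order~$2$), symmetric or alternating. We use
$h$ to identify $V'$ with $V$. By Lemma~\ref{lem:link}, $\ell_V$ becomes a
form on $Z_V$ which is hermitian, symmetric or skew-symmetric, respectively.
We may add to it any form $h(ru_1,u_2)+h(u_1,ru_2)$ with $r\in\End_\kappa(V)$.

If $h$ is hermitian or the characteristic is odd, then these are all the forms
on $Z_V$ of the given symmetry. A non-degenerate one exists, since $\dim Z_V$
is even when $V$ is $w$-symplectic. There remains the case that $h$ is
bilinear and the characteristic is~$2$. Then $u\mapsto h(u,u)$ is additive and
$Q$-invariant. As $V$ is simple and non-trivial, this map vanishes. So $V$ is
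$w$-symplectic, $\dim Z_V$ is even, and we may add any alternating form to the
symmetric form $\ell_V$. We can thus make its Gram matrix block diagonal, with
blocks $\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$ where
$c^2\ne ab$.
\end{proof}

\section{Non-abelian kernels} \label{sec:nonab}

\subsection{}
Let $S$ be a non-abelian finite simple group and $F$ a closed oriented surface
of genus $g$. Let $\Omega(S)$ be the set of normal subgroups of $\pi_1(F)$
with quotient isomorphic to $S$. Dunfield and Thurston \cite[Thm.~1.3]{DT}
have shown the following.
\begin{itemize}
\item[($*$)] For all large $g$, the image of the fundamental class of $F$
defines a bijection from the set of orbits of the mapping class group on
$\Omega(S)$ to $H_2(S,\ZZ)/\Out(S)$. On each orbit, this group acts as the
full alternating group.
\end{itemize}

\begin{lem} \label{lem:size}
 There is a constant $\epsilon>0$ such that, for all large $g$, each orbit on
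 $\Omega(S)$ has at least $\epsilon|S|^{2g}$ elements.
\end{lem}

\begin{proof}
By ($*$) there is a genus $g_1$ in which every class in $H_2(S,\ZZ)$ is
represented by a surjection. Let $\hat S$ be the universal central extension
of $S$ and let $k=g-g_1$. By Frobenius' formula, the surface group of genus
$k$ has
\[ |\hat S|^{2k-1}\sum_{\chi\in\Irr(\hat S)}\chi(1)^{2-2k}\ge|\hat S|^{2k-1}\]
homomorphisms to $\hat S$. These yield at least $|S|^{2k}/|\hat S|$
homomorphisms to $S$, all with trivial class in $H_2(S,\ZZ)$. Now form the
connected sum with a fixed surjection in genus $g_1$, and divide by
$|\Aut(S)|$.
\end{proof}

\subsection{}
The surface to which we apply ($*$) will bound a handlebody whose group maps
trivially to $Q$. It is therefore orientable, whatever $w$ may be.

\begin{prop} \label{prop:nonab}
 Let $M$ be a model and $\cV$ a finite set of simple modules. Let $\cH$ be a
 finite set of surjections $H\to Q$ of finite groups, each having as its kernel
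 a non-abelian minimal normal subgroup of $H$. Then there is a model $M'$ such
 that $e(M',V)=e(M,V)$ for all $V\in\cV$, and $\pi_1(M')\to Q$ does not lift
 to a surjection onto any $H\in\cH$.
\end{prop}

\begin{proof}
The kernel of $H\to Q$ is a power $S^k$ of a non-abelian simple group. Call
$|S|$ the \emph{size} of $H$. Let $s$ be the smallest size of an $H\in\cH$ for
which $M$ has a surjective lift. It is enough to find a model with the same
numbers $e$ and without surjective lifts of size at most $s$, for then we can
repeat the argument.

The group $\ker f$ is finitely generated. Let $U_0\subset M$ be a regular
neighbourhood of a wedge of circles generating it. This is an orientable
handlebody; let $X_0$ be its exterior. By attaching $n$ trivial handles to
$U_0$ we obtain a handlebody $U$, with exterior $X$ and with boundary $F$ of
genus $g=n+O(1)$. We take the base point on $F$. The image of $\pi_1(F)$ in
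$\pi_1(M)$ is $\ker f$. Let $R$ be the kernel of $\pi_1(F)\to\pi_1(U)$, and let
$\cA$ be the mapping class group of the pointed oriented surface $F$. For
$\phi\in\cA$, regluing $U$ by $\phi$ gives a manifold $M_\phi$ with
\[ \pi_1(M_\phi)=\pi_1(X)/\langle\!\langle\phi(R)\rangle\!\rangle.\]
We may assume that $M\to BQ$ is constant on $U$. Then $M_\phi$ is a manifold
over $(Q,w)$. It is a model, since $\pi_1(X)$ maps onto $Q$, and since the
images of $[M]$ and $[M_\phi]$ both equal the image of $[X]$ in
$H_3(BQ,\mathrm{pt};\ZZ^w)=H_3(Q,\ZZ^w)$.

Let $\Omega$ be the union of the sets $\Omega(S)$ for the non-abelian simple
groups $S$ of order $s$, and let $\Omega_1,\ldots,\Omega_a$ be its
$\cA$-orbits. From now on $n$ is large. Then $a$ is independent of $n$, and
$|\Omega_i|\ge\epsilon s^{2g}$ by Lemma~\ref{lem:size}.

Let $T$ be either a group of order less than $s$, or $\ZZ/p$ where $p$ is the
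characteristic of some $V\in\cV$. Let $\cN_T$ be the kernel of the action of
$\cA$ on $\Hom(\pi_1(F),T)$. Its index is at most $((s-1)^{2g})!$ or
$p^{4g^2}$, respectively, and so it is smaller than $|\Alt(\Omega_i)|$. By
($*$), the normal subgroup $\cN_T$ therefore maps onto the simple group
$\Alt(\Omega_i)$. The intersection $\cN$ of the finitely many $\cN_T$ contains
their iterated commutator. Hence it, too, maps onto each $\Alt(\Omega_i)$.

We consider two subsets of $\Omega$. Let $\cL$ consist of the members
containing $R$. As $\pi_1(U)$ is free of rank $g$, we have $|\cL|=O(s^g)$.
Next, let $\rho\colon\pi_1(X)\to H$ be a lift of the map to $Q$, where
$H\in\cH$. Its restriction to $\pi_1(F)$ takes values in $S^k$, and so it has
$k$ \emph{coordinates} $\pi_1(F)\to S$. Let $\cB$ consist of the kernels of
the surjective coordinates of all such $\rho$ with $H$ of size $s$. We have
$\pi_1(X)=\pi_1(X_0)*F_n$, where $F_n$ is free of rank $n$, and the map from
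$\pi_1(F)$ factors through $\pi_1(\partial U_0)*F_n$. Hence a coordinate is
determined by its index, by the restriction of $\rho$ to $\pi_1(X_0)$, and by
$n$ elements of $S$. Thus $|\cB|=O(s^g)$.

By Scott's lemma \cite{Sc}, a subdirect product of non-abelian simple groups
is a direct product of diagonal subgroups. Apply this to the image of $\cN$ in
$\prod_i\Alt(\Omega_i)$. Since $|\Omega_i|>6$, the orbits belonging to one
diagonal factor can be identified as $\cN$-sets. In the resulting set, which
has at least $\epsilon s^{2g}$ elements, the images of $\cL$ and $\cB$ have
only $O(s^g)$ elements. So an even permutation moves the first off the second.
Consequently, there is some $\phi\in\cN$ with
\[ \phi(\cL)\cap\cB=\emptyset.\]

We claim that $M_\phi$ is as required. For $V\in\cV$, the space
$H^1(M_\phi,V)$ consists of the classes in $H^1(X,V)$ whose restriction to
$\pi_1(F)$, a homomorphism to $V$, kills $\phi(R)$. As $\phi$ fixes all such
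homomorphisms, we get $e(M_\phi,V)=e(M,V)$.

Finally, suppose that $\rho$ is a surjective lift for $M_\phi$, onto some $H$
of size at most $s$. We view $\rho$ as a map on $\pi_1(X)$. Its coordinates
kill $\phi(R)$. If one of them had an image of order $s$, then its kernel
would lie in $\phi(\cL)\cap\cB$. So all coordinates have images of order less
than $s$, and hence they are fixed by $\phi$. It follows that $\rho$ kills
$R$, and so it is a surjective lift for $M$ as well. But then
$\rho(\pi_1(F))=\rho(\ker f)=S^k$. Thus the coordinates are surjective and
$|S|<s$, contrary to the choice of $s$.
\end{proof}

\section{Profinite limits and Frobenius--Schur indicators} \label{sec:main}

\subsection{}
Let $G$ be a small profinite group and $w\colon G\to\{\pm1\}$ a character.
Homomorphisms and cohomology of $G$ are understood to be continuous. The
simple modules of $G$ are those of its finite quotients, with the conventions
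of Section~\ref{sec:ab}. We put
\[ H_3(G,\ZZ^w):=\varprojlim H_3(Q,\ZZ^w),\]
where $Q$ runs over the finite quotients through which $w$ factors. An element
$\tau$ of this group can be evaluated on $\alpha\cup\beta\in H^3(G,\kappa^w)$
for $\alpha\in H^2(G,V)$ and $\beta\in H^1(G,V')$.

\begin{thm} \label{thm:main}
 A small profinite group $G$ is a limit of fundamental groups of closed
 non-orientable $3$-manifolds if and only if there are a non-trivial character
 $w\colon G\to\{\pm1\}$ and a class $\tau\in H_3(G,\ZZ^w)$ such that the
 following hold for every simple module $V$, where $V'=(V^\vee)^w$.
 \begin{itemize}
 \item[(1)] We have $h^1(G,V)-h^0(G,V)=h^1(G,V')-h^0(G,V')$.
 \item[(2)] If $\alpha\in H^2(G,V)$ satisfies
  $\langle\alpha\cup\beta,\tau\rangle=0$ for all $\beta\in H^1(G,V')$, then
  $\alpha=0$.
 \item[(3)] If $V$ is $w$-symplectic of odd characteristic, then $h^1(G,V)$ is
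  even.
 \item[(4)] If $V$ is $w$-symplectic of characteristic~$2$, then
  $G\to\Sp(V)\times\{\pm1\}$ has a lift $j\colon G\to E_V$ such that
  $h^1(G,V)\equiv c_V(j_*\tau)\pmod2$.
 \end{itemize}
\end{thm}

\begin{proof}
Let $G(m)$ denote the quotient of $G$ by the intersection of its open normal
subgroups of index at most $m$. This is a finite group. We define $\Gamma(m)$
in the same way for a finitely generated group $\Gamma$. If
$\Gamma(m)\cong G(m)$, then $\Gamma$ and $G$ have the same quotients of order
at most $m$. Conversely, assume that they have the same quotients of order at
most $m|G(m)|$. Then $\Gamma(m)$ maps onto $G(m)$. If this map were not
injective, then $\Gamma$ would have a quotient which is larger than $G(m)$ and
is a subdirect product of $G(m)$ with a group of order at most $m$. No such
group is a quotient of $G$. Thus $G$ is a limit if and only if, for every $m$,
there is a closed non-orientable manifold $M_m$ whose group $\Gamma$ satisfies
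$\Gamma(m)\cong G(m)$.

Assume first that such manifolds exist. For $2\le n\le m$, the manifold $M_m$
determines a non-trivial character $w$ of $G(n)$ and a class in the finite
group $H_3(G(n),\ZZ^w)$. By a diagonal argument we find $w\ne1$ and $\tau$ with
the following property: for each $n\ge2$ there is a model $M$ for
$(G(n),w,\tau)$ such that every homomorphism from $\Gamma=\pi_1(M)$ to a group
of order at most $n$ factors through $G(n)$.

Let $V$ be a simple module, and take $n$ large. A $1$-cocycle with values in
$V$ is a homomorphism to $V\rtimes\Aut(V)$. So $H^1(M,V)=H^1(G,V)$, and
likewise for $V'$. Now (1) follows from (\ref{eq:euler}), and (3) from
Proposition~\ref{prop:odd}; note that $h^0=0$ for a simple $w$-symplectic
module. Similarly, (4) follows from Proposition~\ref{prop:even}, since a lift
$\Gamma\to E_V$ factors through $G(n)$. As for (2), let
$0\ne\alpha\in H^2(G,V)$. It comes from an extension $H$ of some $G(k)$ by
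$V$, and $G\to G(k)$ does not lift to $H$. For large $n$, neither does
$\Gamma\to G(k)$. So $\alpha$ is non-zero in $H^2(M,V)$, and Poincar\'e
duality provides a $\beta\in H^1(M,V')=H^1(G,V')$ with
$\langle\alpha\cup\beta,\tau\rangle\ne0$.

Now assume that (1)--(4) hold, and let $m\ge2$. Let $\cV$ be the set of simple
modules of order at most $m$. As $G$ is small, this set is finite, and so are
the groups $H^1(G,V)$. Choose a finite quotient $Q$ of $G$ through which
$G\to G(m)$ factors, such that all $V\in\cV$ are $Q$-modules with
$H^1(Q,V)=H^1(G,V)$, and such that the lifts in (4) for $V\in\cV$ factor
through $Q$.

For any model $M$ of $(Q,w,\tau)$ and any $V\in\cV$, we have $e(M,V)=e(M,V')$
by (1) and (\ref{eq:euler}). If $V$ is $w$-symplectic, then $e(M,V)$ is even,
by (3), (4) and Propositions~\ref{prop:odd} and~\ref{prop:even}. So
Proposition~\ref{prop:ab} gives a model with $e(M,V)=0$ for all $V\in\cV$. By
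Proposition~\ref{prop:nonab}, we may also assume that $\Gamma=\pi_1(M)$ has no
surjective lift to an extension of $Q$ by a non-abelian minimal normal
subgroup of order at most $m$. Since $w\ne1$, the manifold $M$ is
non-orientable. We show that every quotient $A$ of $\Gamma$ of order at most
$m$ factors through $Q$. This yields $\Gamma(m)\cong Q(m)\cong G(m)$.

Let $A$ be a counterexample of minimal order, and let $H$ be the image of
$\Gamma$ in $Q\times A$. The kernel $N$ of $H\to Q$ is a non-trivial normal
subgroup of $A$. By the choice of $A$ it is minimal normal in $A$, and hence
in $H$. By the choice of $M$ it is abelian. So $N$ is a module $V\in\cV$. Let
$\alpha\in H^2(Q,V)$ be the class of $H$. As $\Gamma$ lifts to $H$, the class
$\alpha$ vanishes on $M$. Hence
\[ \langle\alpha\cup\beta,\tau\rangle=0\qquad
   \text{for all }\beta\in H^1(Q,V')=H^1(G,V').\]
By (2), the map $G\to Q$ lifts to $H\subseteq Q\times A$. This lift factors
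through $Q$, because $|A|\le m$. Thus $H\cong V\rtimes Q$. Since $\Gamma$ maps
onto $H$, we get $e(M,V)>0$, a contradiction.
\end{proof}

\begin{rem}
The approximating manifolds can be taken to be hyperbolic; compare \cite{CL}.
By Myers \cite{My} and Thurston's hyperbolisation theorem \cite{Th}, a closed
$3$-manifold, orientable or not, contains a null-homotopic knot with
hyperbolic complement. Fill the exterior along $\mu+k\lambda$, where $m!$
divides $k$. This does not change the homomorphisms to groups of order at most
$m$, since these kill $k\lambda$. For large $k$, the orientation cover of the
result is hyperbolic by the hyperbolic Dehn surgery theorem \cite{Th}. Its
deck transformation is conjugate to an isometry by \cite{DL}.
\end{rem}

\subsection{}
For a single split extension in odd characteristic, the criterion involves
neither $\tau$ nor profinite groups.

\begin{cor}[Cf.\ \protect{\cite[\S1]{SW}} for $w=1$] \label{cor:split}
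 Let $Q$ be a finite group, $w\ne1$ a character $Q\to\{\pm1\}$, and $V$ a
 simple module of odd characteristic. The following are equivalent.
 \begin{itemize}
 \item[(i)] There are a closed $3$-manifold $M$ and a surjection
  $f\colon\pi_1(M)\to Q$ such that $w\circ f$ is the orientation character and
  $f$ does not lift to a surjection onto $V\rtimes Q$.
 \item[(ii)] We have $h^1(Q,V)-h^0(Q,V)\ge h^1(Q,V')-h^0(Q,V')$, and
  $h^1(Q,V)$ is even if $V$ is $w$-symplectic.
 \end{itemize}
\end{cor}

\begin{proof}
Statement (i) asks for a model, for some $\tau$, with $e(M,V)=0$. By
(\ref{eq:euler}), the inequality in (ii) says that $e(M,V)\le e(M,V')$ for one,
and hence for every, model. By Proposition~\ref{prop:odd}, the second
condition says that $e(M,V)$ is even when $V$ is $w$-symplectic. Now apply
Proposition~\ref{prop:ab}.
\end{proof}

\begin{exmp} \label{ex:odd}
(a) Let $Q=\fS_3$, let $w$ be the sign, and let $V$ be the reflection module
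over $\FF_p$, where $p\ge5$. This module is orthogonal, but it is also
$w$-symplectic. Consider a surjection $\pi_1(M)\to\fS_3$ whose sign is the
orientation character. If it lifts to a surjection onto $V\rtimes\fS_3$, then
by Proposition~\ref{prop:odd} it lifts to a surjection onto
$(V\oplus V)\rtimes\fS_3$.

(b) Let $Q_0=\SL_2(3)\times\{\pm1\}$, let $w$ be the second projection, and
let $V=\FF_3^2$ be the natural module of the first factor. Then $V$ is
symplectic, but $V'=V^w\not\cong V$. For $Q=(V\oplus V')\rtimes Q_0$ we have
$h^1(Q,V)=h^1(Q,V')=1$. So Corollary~\ref{cor:split} gives a closed
non-orientable $M$ with $h^1(M,V)=1$. For orientable $M$ this dimension is
always even, by \cite[Thm.~1.1]{SW}.
\end{exmp}

\subsection{}
We close with the application to free actions. Let $\Delta$ be a finite group
and $w\colon\Delta\to\{\pm1\}$ a non-trivial character. For
$\chi\in\Irr(\Delta)$, consider the twisted Frobenius--Schur indicator
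\[ \nu_w(\chi):=\frac1{|\Delta|}\sum_{g\in\Delta}w(g)\chi(g^2)
   =\langle S^2\chi,w\rangle-\langle\Lambda^2\chi,w\rangle.\]
It equals $-1$ exactly when $\chi$ is afforded by a $w$-symplectic module.

\begin{thm} \label{thm:free}
 Let $L$ be a finite-dimensional $\QQ\Delta$-module with character $\psi$.
 There is a closed connected orientable $3$-manifold $N$ with a free action of
 $\Delta$, such that $\Delta$ acts on the orientation by $w$ and
 $H_1(N,\QQ)\cong L$, if and only if
 \begin{itemize}
 \item[(a)] $\psi(g)=1$ whenever $w(g)=-1$, and
 \item[(b)] $\langle\psi,\chi\rangle$ is even for all $\chi\in\Irr(\Delta)$
  with $\nu_w(\chi)=-1$.
 \end{itemize}
\end{thm}

\begin{proof}
Let $p$ be a prime with $p\equiv1\pmod{|\Delta|}$; in particular, $p$ is odd.
Reduction modulo $p$ gives a bijection $\chi\mapsto V_\chi$ from
$\Irr(\Delta)$ to the simple modules of characteristic $p$. The module
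$V_\chi$ is $w$-symplectic if and only if $\nu_w(\chi)=-1$.

Suppose that $N$ exists. If $w(g)=-1$, then $g$ has Lefschetz number
$2-2\psi(g)$, and (a) follows. Choose $p$ prime to the torsion of
$H_1(N,\ZZ)$. Then $h^1(N/\Delta,V_\chi)=\langle\psi,\chi\rangle$, and (b)
follows from Proposition~\ref{prop:odd}.

For the converse, we first realise $L=\QQ$. Apply Proposition~\ref{prop:ab}
with $Q=\Delta$, any $\tau$, and the set of all $V_\chi$. Here
$e(M,V_\chi)=h^1(M,V_\chi)$. In view of (\ref{eq:euler}) and
Proposition~\ref{prop:odd}, we obtain a model $M$ with $h^1(M,V_\chi)=0$ for
$\chi\ne1$ and $h^1(M,\FF_p)=1$. For its $\Delta$-cover $N$, the module
$H_1(N,\FF_p)$ is then trivial of dimension~$1$. As $H_1(N,\QQ)\ne0$ by the
necessity of (a), we conclude that $H_1(N,\QQ)\cong\QQ$.

Next, let $a\in\QQ\Delta$ be an idempotent with $\bar a=a$. We show that if
$L$ is realised by $N$, then $L\oplus\QQ\Delta a$ is realised as well. Some
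non-zero integer multiple of $1-a$ has the form $r+\bar r$ with
$r\in\ZZ\Delta$. Start from a trivial knot with framing zero in a ball in
$N/\Delta$, and perform the crossing changes from the proof of
Lemma~\ref{lem:link}. The knot stays null-homotopic, so the components of its
preimage in $N$ are null-homologous. The first rational homology of their
exterior is therefore an extension of $L$ by the free module on a lifted
meridian $\mu$. Each crossing change alters the class of the lifted longitude
by $\pm(g+\bar g)\mu$. So we can arrange that this class is $(r+\bar r)\mu$.
Surgery then adds to $L$ the summand
$\QQ\Delta/\QQ\Delta(1-a)\cong\QQ\Delta a$.

Now let $L$ satisfy (a) and (b). By (a) we have $w\cdot(\psi-1)=\psi-1$, whence
$\langle\psi-1,1\rangle=\langle\psi,w\rangle\ge0$. So $L=\QQ\oplus L_0$ with
$L_0\cong L_0^w$. Let $U$ be a simple constituent of $L_0$, and let $A$ be the
corresponding simple factor of $\QQ\Delta$. Since rational modules are
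self-dual, the factor $\bar A$ belongs to $U^w$. If $U\not\cong U^w$, then
these two modules have the same multiplicity in $L_0$. Their sum equals
$\QQ\Delta(a+\bar a)$, for a primitive idempotent $a\in A$.

If $U\cong U^w$, write $A=\End_D(U)$ for a division algebra $D$. The
involution of $A$ is adjoint to a non-degenerate hermitian or skew-hermitian
form on $U$ over $D$; see \cite[Thm.~4.2]{KMRT}. Such a form has an
anisotropic vector, unless $D$ is a field and the form is alternating. The
orthogonal projection onto an anisotropic line is an idempotent $a=\bar a$
with $Aa\cong U$. In the alternating case, the projection onto a hyperbolic
plane gives $Aa\cong U\oplus U$. But in that case the irreducible constituents
of $U\otimes\CC$ occur with multiplicity one and have $\nu_w=-1$. So $U$ has
even multiplicity in $L_0$, by (b). Thus $L_0$ is a direct sum of modules
$\QQ\Delta a$ with $a=\bar a=a^2$, and $L$ is realised.
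\end{proof}

\begin{thebibliography}{99}

\bibitem{At}
{\sc M. F. Atiyah}, Bordism and cobordism. \emph{Proc. Cambridge Philos. Soc.
\bf57} (1961), 200--208.

\bibitem{BP}
{\sc A. Bartel and A. Page}, Group representations in the homology of
$3$-manifolds. \emph{Comment. Math. Helv. \bf94} (2019), 67--88.

\bibitem{CL}
{\sc D. Cooper and D. D. Long}, Free actions of finite groups on rational
homology $3$-spheres. \emph{Topology Appl. \bf101} (2000), 143--148.

\bibitem{DM}
{\sc J. F. Davis and R. J. Milgram}, Semicharacteristics, bordism, and free
group actions. \emph{Trans. Amer. Math. Soc. \bf312} (1989), 55--83.

\bibitem{DL}
{\sc J. Dinkelbach and B. Leeb}, Equivariant Ricci flow with surgery and
applications to finite group actions on geometric $3$-manifolds.
\emph{Geom. Topol. \bf13} (2009), 1129--1173.

\bibitem{DT}
{\sc N. M. Dunfield and W. P. Thurston}, Finite covers of random
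$3$-manifolds. \emph{Invent. Math. \bf166} (2006), 457--521.

\bibitem{FM}
{\sc E. M. Friedlander and G. Mislin}, Cohomology of classifying spaces of
complex Lie groups and related discrete groups. \emph{Comment. Math. Helv.
\bf59} (1984), 347--361.

\bibitem{KM}
{\sc M. A. Kervaire and J. W. Milnor}, Groups of homotopy spheres, I.
\emph{Ann. of Math. \bf77} (1963), 504--537.

\bibitem{KMRT}
{\sc M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol}, \emph{The Book of
Involutions}. Amer. Math. Soc., Providence, RI, 1998.

\bibitem{KS}
{\sc G. Kuperberg and E. Samperton}, Computational complexity and
$3$-manifolds and zombies. \emph{Geom. Topol. \bf22} (2018), 3623--3670.

\bibitem{Lee}
{\sc R. Lee}, Semicharacteristic classes. \emph{Topology \bf12} (1973),
183--199.

\bibitem{My}
{\sc R. Myers}, Excellent $1$-manifolds in compact $3$-manifolds.
\emph{Topology Appl. \bf49} (1993), 115--127.

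\bibitem{SW}
{\sc W. Sawin and M. M. Wood}, Finite quotients of $3$-manifold groups.
\emph{Invent. Math. \bf237} (2024), 349--440.

\bibitem{Sc}
{\sc L. L. Scott}, Representations in characteristic $p$. In: \emph{The Santa
Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37, Amer. Math.
Soc., Providence, RI, 1980, 319--331.

\bibitem{Th}
{\sc W. P. Thurston}, Three-dimensional manifolds, Kleinian groups and
hyperbolic geometry. \emph{Bull. Amer. Math. Soc. \bf6} (1982), 357--381.

\bibitem{Wa}
{\sc C. T. C. Wall}, \emph{Surgery on Compact Manifolds}. Second edition,
Amer. Math. Soc., Providence, RI, 1999.

\end{thebibliography}

\end{document}
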